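\documentclass[12pt]{article}
\usepackage[letterpaper, margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cW}{\mathcal W}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\n}[1]{\lVert#1\rVert}
\newcommand{\bn}[1]{\Big\lVert#1\Big\rVert}
\newcommand{\lr}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{\Large\bf Salem Images and Local Times of Wiener--Weierstrass Bridges\\ and Typical Weierstrass Curves}
\author{Claude}
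\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the theorems of Kahane, Pitt, and Kaufman on the images of fractional Brownian motion hold for fractional Wiener--Weierstrass bridges in $\R^d$, for all parameters, with the Hurst parameter replaced by the roughness exponent $\theta=H\wedge K$. The image of a fixed Borel set is almost surely a Salem set, and it has interior points if the set has dimension above $\theta d$. For $\theta d<1$ there is a local time with the H\"older exponents known from fractional Brownian motion, and for $\theta d\ge1$ the dimension of every set is multiplied by $1/\theta$. The same results hold for Weierstrass curves with a prevalent smooth generator, simultaneously for all real bases and all amplitudes in the rough regime. We also prove the strong local nondeterminism conjectured by Schied and Zhang. Its exponent is always $H$, so it misses the correct scale when $H>K$. Our main tool is a weaker form of nondeterminism that allows a sparse set of exceptions at each scale.
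\end{abstract}

\section{Introduction}

Fractional Brownian motion is the rough path whose geometry is best understood. Three classical theorems describe how a fractional Brownian motion in $\R^d$ with Hurst parameter $H$ transforms subsets of the time axis. The image of a fixed set $E$ is almost surely a Salem set (Kahane \cite{Kahane}). It has interior points if $\dim E>Hd$, and for $Hd<1$ the process has a jointly continuous local time (Pitt \cite{Pitt}; see also \cite{Kahane}). For $Hd\ge1$, the dimensions of all sets are simultaneously multiplied by $1/H$ (Kaufman \cite{Kaufman}, Monrad and Pitt \cite{MonradPitt}). These results and their extensions \cite{ShiehXiao} rest on local nondeterminism \cite{Berman}: at every scale, the process contains new randomness comparable to the size of its increments.

Fractal geometry has its own model of roughness. Given a $1$-periodic function $\phi$, called the \emph{generator}, and numbers $\alpha\in(0,1)$ and $b>1$, one forms the Weierstrass-type function
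\begin{equation}\label{eq:W}
\cW_{\alpha,b}\phi(t):=\sum_{n=0}^\infty\alpha^n\phi(b^nt),\qquad t\in[0,1].
\end{equation}
Its roughness is described by $K:=1\wedge(-\log_b\alpha)$. The dimension of its graph is by now well understood \cite{BBR,Shen,RenShen,LPTX,Liu}. Much less is known about its occupation measures and about the images of sets. In contrast with Brownian motion, \eqref{eq:W} repeats the same information at every scale, even if $\phi$ is chosen at random.

Schied and Zhang \cite{SZ1} joined the two models by taking for $\phi$ a fractional Brownian bridge with Hurst parameter $H$. They determined the variation, the moduli of continuity, and the graph dimension of the resulting \emph{fractional Wiener--Weierstrass bridge} \cite{SZ1,SZ2,SZ3}, and found that its roughness exponent is $H\wedge K$. In \cite{SZ2} they singled out strong local nondeterminism as the missing tool for a finer study and conjectured that it holds for $H<K$.

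In this paper, we prove that all three classical theorems hold for the fractional Wiener--Weierstrass bridge, in every dimension and every regime, with $H\wedge K$ in place of $H$. We also confirm the conjecture, but this is the easy part. The exponent of strong local nondeterminism turns out to be $H$ for all parameters. For $H>K$, the conditional variances are therefore far smaller than the variances of the increments, and the classical arguments cannot give the right exponents. Our treatment of this regime uses very little about the generator. It applies to every nondegenerate Gaussian generator, even an analytic one, and so it shows that typical Weierstrass curves obey the theorems of Kahane, Pitt, and Kaufman as well.

The idea is to locate the failures of nondeterminism. We show that, at a given scale, the value at a time $t_1$ can be predicted from the values at $t_2,\dots,t_q$ with bounded coefficients only if the next base-$N$ digit of $t_1$ lies in a set of size $O(\log N)$, and this set is determined by the previous digits and by the next digits of $t_2,\dots,t_q$. Out of $N$ possible digits, such exceptions cost almost nothing. A counting argument then gives the same moment bounds as for fractional Brownian motion, up to an arbitrarily small loss in the exponent.

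Section \ref{sec:main} states the results, compares them with earlier work, and lists some open questions. Section \ref{sec:prelim} contains the two main estimates: the sparse form of nondeterminism (Theorem \ref{sparse}) and the moment inequality that it implies (Theorem \ref{moment}). The main results are deduced in Section \ref{sec:proofs}.

\section{Main results}\label{sec:main}

Let $W_H$ be a fractional Brownian motion with Hurst parameter $H\in(0,1)$. As in \cite{SZ2}, fix a function $\kappa:[0,1]\to[0,1]$ with $\kappa(0)=0$ and $\kappa(1)=1$ that is H\"older continuous with an exponent larger than $H$. Let $B_H(t):=W_H(t)-\kappa(t)W_H(1)$ for $t\in[0,1]$, and extend $B_H$ to $\R$ with period one.

\begin{definition}[\cite{SZ1}]
For $\alpha\in(0,1)$ and $b\in\{2,3,\dots\}$, the process $X:=\cW_{\alpha,b}B_H$ is the \emph{fractional Wiener--Weierstrass bridge}. Its version in $\R^d$ is the process $Y$ whose coordinates are $d$ independent copies of $X$.
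\end{definition}

In the next three theorems, $Y$ is this process and
\[\theta:=H\wedge K.\]
We write $\dim$ for Hausdorff dimension. For $s\in(0,1]$, an \emph{$s$-measure} is a Borel measure $\mu$ on $[0,1]$ with $\mu(I)\le|I|^s$ for all intervals $I$. The \emph{Fourier dimension} $\dim_{\rm F}F$ of a set $F\subseteq\R^d$ is the supremum of all $\sigma\in[0,d]$ for which some compact subset of $F$ carries a probability measure whose Fourier transform is $O(|\xi|^{-\sigma/2})$. One always has $\dim_{\rm F}F\le\dim F$, and $F$ is a \emph{Salem set} if equality holds \cite{Kahane}. Throughout, $L$ denotes a deterministic constant and $C$ an almost surely finite random constant. Both may change from line to line.

\begin{theorem}\label{images}
Let $\mu$ be an $s$-measure and $E\subseteq[0,1]$ a nonempty Borel set. Almost surely, the following statements hold.
\begin{enumerate}[(i)]
\item For every $\eps>0$ there is $C$ such that
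\[\Big|\int e^{i\lr{\xi}{Y(t)}}\,\mu(dt)\Big|\le C|\xi|^{\eps-s/(2\theta)},\qquad |\xi|\ge1.\]
\item If $s>\theta d$, the image measure $\mu\circ Y^{-1}$ has a density that belongs to $C^\beta(\R^d)$ for every $0\le\beta<(s/\theta-d)/2$.
\item The set $Y(E)$ is a Salem set of dimension $\min\{d,\theta^{-1}\dim E\}$. If $\dim E>\theta d$, it has interior points.
\end{enumerate}
\end{theorem}

Next, we turn to local times. For an interval $I\subseteq[0,1]$, the local time $\ell(I,\cdot)$ is the density of the image under $Y$ of Lebesgue measure on $I$.

\begin{theorem}\label{local}
Suppose that $\theta d<1$. Almost surely, the local time exists and $(t,x)\mapsto\ell([0,t],x)$ is continuous. Moreover, for $0\le\beta<(1/\theta-d)/2$ and $\eps>0$ there is $C$ such that, for all intervals $I\subseteq[0,1]$,
\[\n{\ell(I,\cdot)}_{C^\beta}\le C|I|^{1-\theta d-\theta\beta-\eps}.\]
\end{theorem}

\begin{theorem}\label{uniform}
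Almost surely, the following statements hold.
\begin{enumerate}[(i)]
\item If $\theta d\ge1$, then $\dim Y(E)=\theta^{-1}\dim E$ for all nonempty $E\subseteq[0,1]$.
\item If $\theta d<1$, the open set $O:=\{x:\ell([0,1],x)>0\}$ is dense in $Y([0,1])$, and
\[\dim Y^{-1}(F)=1-\theta d+\theta\dim F\qquad\text{for all nonempty Borel sets }F\subseteq O.\]
\item The graph of $Y$ has dimension $\min\{1/\theta,\,1+(1-\theta)d\}$.
\end{enumerate}
\end{theorem}

For $d=1$, part (iii) is the formula proved in \cite{SZ2,SZ3}.

\begin{remark}
The exponents are sharp in the following senses. The one in Theorem \ref{images}(i) cannot be improved when $s=\dim\supp\mu<\theta d$, because $\dim_{\rm F}\le\dim$. The power of $|I|$ in Theorem \ref{local} cannot be increased, because $\ell(I,\cdot)$ has mass $|I|$ and is supported in a ball of radius $C|I|^{\theta-\eps}$. Finally, for every $\theta'<\theta$ and $|\xi|\ge1$,
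\[\E\Big|\int_0^1e^{i\lr{\xi}{Y(t)}}dt\Big|^2=\int_0^1\!\!\int_0^1e^{-|\xi|^2\n{X(t)-X(u)}_2^2/2}\,dt\,du\ge\frac1L|\xi|^{-1/\theta'}.\]
Hence the $L^2$-Sobolev norm of order $\beta$ of $\ell([0,1],\cdot)$ has infinite second moment for $\beta>(1/\theta-d)/2$. Note also that the null set in Theorem \ref{images} must depend on $E$, since level sets can have positive dimension.
\end{remark}

When $H>K$, the fractional Brownian bridge may be replaced by almost any Gaussian generator. For a $1$-periodic function $f$ and $\gamma\in(0,1)$, let $[f]_\gamma:=\sup_{x\ne y}|f(x)-f(y)|/|x-y|^\gamma$. A \emph{$\gamma$-generator} is a centered real Gaussian process $G$ with $1$-periodic paths and $[G]_\gamma<\infty$ a.s. Its Cameron--Martin space $\cH$ consists of the functions $h(x)=\E[\zeta_hG(x)]$, where $\zeta_h$ lies in the closed linear span of $G$ in $L^2(\Omega)$, and $\n{h}_\cH:=\n{\zeta_h}_2$. We call $G$ \emph{nondegenerate} if every real trigonometric polynomial can be approximated in $[\,\cdot\,]_\gamma$ by elements of $\cH$. Examples are $B_H$ for $\gamma<H$ (Lemma \ref{CM}) and, for every $\gamma<1$, the analytic process
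\begin{equation}\label{eq:analytic}
G(x)=\sum_{k\ge1}e^{-k^2}\big(g_k\cos2\pi kx+g_k'\sin2\pi kx\big)
\end{equation}
with independent standard normal $g_k,g_k'$.

\begin{theorem}\label{general}
Let $G_1,\dots,G_d$ be independent copies of a nondegenerate $\gamma$-generator, and let $\phi_0:\R\to\R^d$ be $1$-periodic with $[\phi_0]_\gamma<\infty$. Then Theorems \ref{images}, \ref{local}, and \ref{uniform} hold with $\theta=K$ for
\[Y=\cW_{\alpha,b}\big(\phi_0+(G_1,\dots,G_d)\big).\]
Moreover, for given $\mu$ and $E$, their conclusions hold almost surely for all real $b>1$ and all $\alpha\in(b^{-\gamma},1)$ simultaneously.
\end{theorem}

Since $\phi_0$ is arbitrary, the choice \eqref{eq:analytic} shows that these conclusions hold for a prevalent generator in the sense of \cite{HSY}, in each of the spaces $C^k(\R/\mathbb Z;\R^d)$, $1\le k\le\infty$, and for all $(\alpha,b)$ with $\alpha b>1$. Some generators have to be excluded: for integer $b$, the generator $f-\alpha f(b\,\cdot)$ gives $Y=f$. If one accepts a fixed loss in the exponents, finitely many parameters suffice.

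\begin{theorem}\label{poly}
Fix $d\ge1$, a real $b>1$, $\alpha\in(1/b,1)$, $s\in(0,1]$, and $\eps>0$. There is $D_0$ such that the following holds for every $D\ge D_0$ and every $s$-measure $\mu$. For Lebesgue-almost every trigonometric polynomial $\phi:\R\to\R^d$ of degree at most $D$, the image of $\mu$ under $\cW_{\alpha,b}\phi$ has Fourier transform $O(|\xi|^{\eps-s/(2K)})$, and it has a density in $C^\beta$ whenever $0\le\beta<(s/K-d)/2-\eps$.
\end{theorem}

Let us compare these results with the closest earlier work. For $d=1$ and integer $b$, Buczolich, K\"aenm\"aki, and Maga \cite{BKM}, building on \cite{ABK}, proved that prevalent Weierstrass functions have a square-integrable local time, which is continuous for $K<1/2$. Theorem \ref{general} gives continuity for all $K<1$, and in $\R^d$ for all $K<1/d$, together with the H\"older exponents. Leclerc, Sabri, and Sahlsten \cite{LSS} proved polynomial Fourier decay for the image of Lebesgue measure, for integer $b$ and \emph{every} nonconstant analytic generator. For large $b$ their exponent is $c(\phi)/K$, which yields smooth local times. In \cite[\S1.6(c)]{LSS} they ask, as did Khalil, whether images of arbitrary Frostman measures have power decay. For a given measure and a typical generator, Theorem \ref{general} answers this in the rough regime, with the sharp exponent. Liu \cite{Liu} obtained uniform occupation bounds for every scalar analytic generator and every real base. Series with independent randomness in each term are studied in \cite{Hunt,Romanowska,LLZ}; that independence is absent here.

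Our last result settles the first open question of \cite{SZ2}. Since $X(0)=X(1)=0$, the endpoints have to be counted among the conditioning times.

\begin{theorem}\label{slnd}
Let $X$ be the fractional Wiener--Weierstrass bridge with arbitrary parameters $\alpha,b,H$. There is $L$ such that, for all $k\in\N$ and $u,t_1,\dots,t_k\in[0,1]$,
\[\Var\big(X(u)\mid X(t_1),\dots,X(t_k)\big)\ge\frac1L\min\{u,\,1-u,\,|u-t_1|,\dots,|u-t_k|\}^{2H}.\]
For no choice of parameters can the exponent $2H$ be decreased.
\end{theorem}

\paragraph{Notations.} We write $\n{\cdot}_q$ for the norm of $L^q(\Omega)$, $|I|$ for the length of an interval, and $|x|_\T$ for the distance from $x$ to the nearest integer. We put $\N_0=\N\cup\{0\}$ and abbreviate $\cW=\cW_{\alpha,b}$. The norm of $C^0$ is the supremum norm.

\paragraph{Outlook and some open questions.}
\begin{enumerate}[1.]
\item Our method gives no information on a prescribed generator. Does the classical function with $\phi(x)=\cos2\pi x$ satisfy Theorem \ref{local}?
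\item The loss of $\eps$ prevents us from deciding whether points are polar when $\theta d=1$, and from finding exact moduli of continuity for the local time.
\item Can $D_0$ in Theorem \ref{poly} be chosen independently of $\eps$?
\end{enumerate}

\section{Some preliminary estimates}\label{sec:prelim}

\subsection{Background on generators}

\begin{lemma}\label{holder}
Let $f$ be $1$-periodic with $[f]_\gamma<\infty$. If $\alpha b^\gamma<1$, then $\cW f$ is $\gamma$-H\"older. If $\alpha b^\gamma>1$ and $\varrho:=\alpha\vee(\alpha b^\gamma)^{-1}$, then for $m,n\in\N_0$ and $|t-u|\le b^{-m}$,
\begin{equation}\label{eq:term}
\alpha^{n-m}|f(b^nt)-f(b^nu)|\le[f]_\gamma\,\varrho^{|n-m|},
\end{equation}
and $\cW f$ is $K$-H\"older.
\end{lemma}

\begin{proof}
The first claim follows by summing $\alpha^n[f]_\gamma b^{n\gamma}|t-u|^\gamma$. By periodicity, the left-hand side of \eqref{eq:term} is at most $[f]_\gamma\alpha^{n-m}(1\wedge b^{(n-m)\gamma})$, which proves \eqref{eq:term}. Summing over $n$ and using $\alpha^m=b^{-mK}$ gives the last claim.
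\end{proof}

If $G$ is a $\gamma$-generator, then $\sup_x\n{G(x)}_2<\infty$ by Fernique's theorem. The series $X=\cW G$ thus converges in $L^2(\Omega)$, and
\begin{equation}\label{eq:dual}
\E[\zeta_hX(t)]=\cW h(t),\qquad h\in\cH.
\end{equation}
For $f\in C_c^\infty(\R)$, let $|f|_H^2:=\int|\widehat f(v)|^2|v|^{2H+1}dv$. This norm is translation invariant, and $|f(a\,\cdot)|_H=a^H|f|_H$ for $a>0$.

\begin{lemma}\label{CM}
Let $f\in C_c^\infty(\R)$ be real with $f(0)=f(1)=0$. The periodic extension of $f|_{[0,1]}$ belongs to the Cameron--Martin space of $B_H$ and has norm at most $L|f|_H$. In particular, $B_H$ is a nondegenerate $\gamma$-generator for each $\gamma<H$.
\end{lemma}

\begin{proof}
The spectral representation of fractional Brownian motion reads
\[\bn{\sum_ju_jW_H(x_j)}_2^2=c_H\int\Big|\sum_ju_j(e^{ivx_j}-1)\Big|^2|v|^{-2H-1}dv.\]
Fourier inversion, $f(0)=0$, and the Cauchy--Schwarz inequality give
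\[\Big|\sum_ju_jf(x_j)\Big|\le L|f|_H\bn{\sum_ju_jW_H(x_j)}_2.\]
Because $f(1)=0$, we may add to the sum any multiple of the evaluation at $1$. Hence the same bound holds with $B_H$ in place of $W_H$ when all $x_j\in[0,1]$. The first claim follows from the Riesz representation theorem. It applies to $g-g(0)$, multiplied by a cutoff equal to one on $[0,1]$, for each trigonometric polynomial $g$. The paths of $B_H$ are $\gamma$-H\"older for $\gamma<H$, and the second claim follows.
\end{proof}

\subsection{Sparse local nondeterminism}

Fix an integer $N\ge2$, unrelated to $b$. Let $\cD_r$ be the partition of $[0,1)$ into half-open intervals of length $N^{-r}$. For a set $U$, let $\cD_r(U)$ consist of the members of $\cD_r$ contained in $U$.

\begin{definition}\label{def:sparse}
Let $q\ge2$ be an integer, $\Lambda\ge1$, $\eta>0$, and $\theta\in(0,1)$. A centered Gaussian process $X$ on $[0,1]$ is \emph{$(q,N,\Lambda,\eta)$-nondeterministic with index $\theta$} if the following holds for every $r\in\N_0$ and every union $U$ of at most $q$ intervals of $\cD_r$. There are subfamilies $S_0$ and $S(J)$, $J\in\cD_{r+1}(U)$, of $\cD_{r+1}(U)$, each with at most $\Lambda$ members, such that
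\begin{equation}\label{eq:ND}
\bn{X(t_1)+\sum_{j=2}^ku_jX(t_j)}_2\ge\eta N^{-r\theta}
\end{equation}
whenever $1\le k\le q$, $|u_j|\le4$, $t_j\in J_j\in\cD_{r+1}(U)$, and $J_1\notin S_0\cup S(J_2)\cup\dots\cup S(J_k)$.
\end{definition}

For a strongly locally nondeterministic process one can let $S(J)$ consist of $J$ and its two neighbors. For Weierstrass-type processes we need larger families, but $\Lambda=O(\log N)$ is enough. We test the process against the tent functions
\[\tau_x(y):=(1-N|y-x|_\T)_+,\]
which satisfy $[\tau_x]_\gamma\le N$. Localized perturbations of a generator are familiar from genericity arguments such as \cite{Tsujii}. The difficulty here is that the terms of \eqref{eq:W} with small $n$ are much larger than the quantity we want to detect. We remove them by comparing $q+1$ configurations.

\begin{theorem}\label{sparse}
Let $\gamma\in(0,1)$ and $q\ge2$, and let $P$ be a compact set of pairs $(\alpha,b)$ with $b>1$ and $b^{-\gamma}<\alpha<1$. There is $L_0$, and for every $N\ge2$ there is $\delta_0>0$, with the following property. Suppose that $G$ is a $\gamma$-generator and that, for some $M\ge1$,
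\begin{equation}\label{eq:rich}
\text{for every $x$ there is $h\in\cH$ with}\quad[h-\tau_x]_\gamma\le\delta_0\quad\text{and}\quad\n{h}_\cH\le M.
\end{equation}
Then there is $\eta>0$ such that, for all $(\alpha,b)\in P$, the process $X=\cW_{\alpha,b}G$ is $(q,N,L_0\log N,\eta)$-nondeterministic with index $K$.
\end{theorem}

\begin{proof}
In this proof, $L$ depends only on $\gamma,q,P$. Let $\varrho<1$ be the maximum of $\alpha\vee(\alpha b^\gamma)^{-1}$ over $P$, and put
\[L_1:=\frac{8q}{1-\varrho},\quad\Gamma:=2L_1N,\quad\delta:=\frac{2^{-q-3}}{(q+1)!\,\Gamma^q},\quad\delta_0:=\frac\delta{L_1},\quad\eta:=\frac{\delta}{(q+1)M}.\]
Choose integers $n_0\le n_1$ with $n_0\le L$ and $n_1\le L\log N$ such that
\begin{equation}\label{eq:tails}
4q\sum_{n>n_0}\varrho^n\le\frac14,\qquad 8qN\sum_{n>n_1}\varrho^n\le\delta.
\end{equation}
Fix $(\alpha,b)$, $r$, and $U$. Define $m\in\N_0$ by $b^{-m-1}<N^{-r}\le b^{-m}$, so that $\alpha^m\ge N^{-rK}$. Let
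\[\cN:=\{n\in\N_0:|n-m|\le n_1\},\qquad\cN':=\{n\in\cN:n\le m+n_0\}.\]
For $t\in U$, let $c(t)$ be the left endpoint of the interval of $\cD_r$ containing $t$. The function $c$ takes at most $q$ values.

A \emph{configuration} $\omega$ consists of points $t_1,\dots,t_k\in U$, $k\le q$, and numbers $u_1=1$, $|u_j|\le4$. We put $x(\omega):=b^mt_1$ and
\[Z_\omega:=\alpha^{-m}\sum_ju_jX(t_j),\qquad Z_\omega':=\alpha^{-m}\sum_ju_jX(c(t_j)).\]
We call $\omega$ \emph{degenerate} if $\n{Z_\omega}_2<\eta$. We call it \emph{isolated} if $|b^mt_1-b^nt_j|_\T\ge1/N$ for all $n\in\cN'$ and $j\le k$ with $(n,j)\ne(m,1)$. For periodic $f$, let
\begin{equation}\label{eq:Delta}
\Delta_\omega f:=\sum_ju_j\sum_{n\ge0}\alpha^{n-m}\big(f(b^nt_j)-f(b^nc(t_j))\big).
\end{equation}
By \eqref{eq:term} and \eqref{eq:dual}, we have $|\Delta_\omega f|\le L_1[f]_\gamma$, and $\Delta_\omega h=\E[\zeta_h(Z_\omega-Z_\omega')]$ for $h\in\cH$.

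\emph{Step 1. There is a set $F\subset\R$ with at most $L\log N$ points such that every isolated degenerate configuration $\omega$ satisfies $|x(\omega)-y|_\T<1/N$ for some $y\in F$.}

Start with $F_1:=\{b^nc(t):n\in\cN,\,t\in U\}$. If $F_a$ does not have the stated property, pick an isolated degenerate configuration $\omega_a$ with $|x(\omega_a)-y|_\T\ge1/N$ for all $y\in F_a$. Then let $F_{a+1}$ be the union of $F_a$ and the points $b^nt_j$, where $n\in\cN$ and $t_j$ runs through the points of $\omega_a$. It suffices to show that we cannot pick $\omega_1,\dots,\omega_{q+1}$, because then the final set has at most $(q+q^2)(2n_1+1)$ points.

Suppose that we can, and let $f_a:=\tau_{x(\omega_a)}$. This function vanishes on $F_a$. Consider the sum \eqref{eq:Delta} for $\Delta_{\omega_{a'}}f_a$. By \eqref{eq:term} and \eqref{eq:tails}, the terms with $n\notin\cN$ contribute at most $\delta$ in absolute value. If $a'<a$, all other terms vanish. If $a'=a$ and $n\in\cN$, then $f_a(b^nc(t_j))=0$. The term $(n,j)=(m,1)$ equals $1$, the other terms with $n\in\cN'$ vanish by isolation, and those with $n\in\cN\setminus\cN'$ contribute at most $1/4$ by \eqref{eq:tails}.

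Choose $h_a\in\cH$ for $f_a$ according to \eqref{eq:rich}, and define a square matrix $A$ of size $q+1$ by $A_{aa'}:=\Delta_{\omega_{a'}}h_a$. Replacing $f_a$ by $h_a$ changes each entry by at most $\delta$, so
\[|A_{aa'}|\le2\delta\quad\text{for }a'<a,\qquad A_{aa}\ge\tfrac12,\qquad|A_{aa'}|\le\Gamma\quad\text{for all }a,a'.\]
Each permutation other than the identity uses an entry below the diagonal. Hence
\[\det A\ge2^{-q-1}-(q+1)!\,2\delta\,\Gamma^q=2^{-q-2},\]
and Cramer's rule gives
\begin{equation}\label{eq:inverse}
|v|_\infty\le(q+1)!\,\Gamma^q2^{q+2}|Av|_\infty=\frac{|Av|_\infty}{2\delta},\qquad v\in\R^{q+1}.
\end{equation}
On the other hand, the $q+1$ random variables $Z'_{\omega_a}$ lie in a space of dimension at most $q$. So there is $v$ with $|v|_\infty=1$ and $\sum_av_aZ'_{\omega_a}=0$. As all $\omega_a$ are degenerate,
\[|(Av)_a|=\Big|\E\Big[\zeta_{h_a}\sum_{a'}v_{a'}Z_{\omega_{a'}}\Big]\Big|\le M(q+1)\eta=\delta.\]
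This contradicts \eqref{eq:inverse}.

\emph{Step 2. The exceptional families.}
Let $S_0$ consist of the intervals of $\cD_{r+1}(U)$ containing a point $t$ such that
\[|b^mt-y|_\T<1/N\ \text{ for some }y\in F,\quad\text{or}\quad|(b^m-b^n)t|_\T<1/N\ \text{ for some }n\in\cN'\setminus\{m\}.\]
Let $S(J)$ consist of those containing a point $t$ with $|b^mt-b^nt'|_\T<1/N$ for some $t'\in J$ and $n\in\cN'$. If $J_1\notin S_0\cup S(J_2)\cup\dots\cup S(J_k)$, then the configuration in \eqref{eq:ND} is isolated and $x(\omega)$ has distance at least $1/N$ from $F$ modulo one. By Step 1 it is not degenerate, which gives \eqref{eq:ND}.

It remains to count. For $n\in\cN'$, the set $b^nJ$ has length at most $b^{n_0}/N$. So each family is described by at most $L\log N$ conditions, each saying that $zt$ lies modulo one in a given arc of length at most $L/N$. Here $z=b^m$, or $z=b^m-b^n$ with $n\in\cN'\setminus\{m\}$. In both cases $1/L\le|z|N^{-r}\le L$. Such a condition confines $t\in U$ to at most $L$ intervals of length at most $LN^{-r-1}$, and these meet at most $L$ members of $\cD_{r+1}$. Each family therefore has at most $L_0\log N$ members.
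\end{proof}

\begin{lemma}\label{tents}
Let $N\ge2$, $\gamma\in(0,1)$, and $\delta_0>0$. Condition \eqref{eq:rich} holds for some $M$ if $G$ is nondegenerate. There is also $D_0$, depending only on $N,\gamma,\delta_0$, such that it holds for some $M$ whenever $\cH$ contains all real trigonometric polynomials of degree at most $D_0$.
\end{lemma}

\begin{proof}
We have $[f]_\gamma\le\operatorname{Lip}(f)^\gamma(2\sup|f|)^{1-\gamma}$. The Fej\'er means of $\tau_0$ are $N$-Lipschitz and converge uniformly, so they converge in $[\,\cdot\,]_\gamma$. By translation, there is $D_0$ such that each $\tau_x$ is within $\delta_0/3$ of a trigonometric polynomial of degree at most $D_0$. In both cases, each $\tau_x$ is thus within $2\delta_0/3$ of an element of $\cH$. The same inequality shows that $\{\tau_x\}$ is totally bounded for $[\,\cdot\,]_\gamma$. Hence finitely many elements of $\cH$ suffice in \eqref{eq:rich}.
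\end{proof}

\subsection{A moment inequality}

In this subsection, $X$ is a continuous process that is $(q,N,\Lambda,\eta)$-nondeterministic with index $\theta$. We fix the families of Definition \ref{def:sparse} for every $r$ and $U$. For $t=(t_1,\dots,t_q)\in[0,1)^q$, let $\sigma_1(t)\ge\dots\ge\sigma_q(t)$ be the square roots of the eigenvalues of the covariance matrix of $(X(t_1),\dots,X(t_q))$.

For each $r$ we associate with $t$ a directed graph on $\{0,1,\dots,q\}$. Let $U$ be the union of the intervals of $\cD_r$ containing the $t_j$, and let $t_j\in J_j\in\cD_{r+1}$. For distinct $i,j\ge1$, draw an arrow $i\to j$ if $J_i\in S(J_j)$, and draw $i\to0$ if $J_i\in S_0$. Let $k_r(t)$ be the smallest size of a set $T\subseteq\{1,\dots,q\}$ such that every vertex outside $T\cup\{0\}$ has a directed path to $T\cup\{0\}$. This number depends only on $(J_1,\dots,J_q)$. The next lemma shows that it controls both the rank of the covariance and the number of free digits.

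\begin{lemma}\label{graph}
\begin{enumerate}[(i)]
\item If $1\le j\le k_r(t)$, then $\sigma_j(t)\ge\eta q^{-1/2}N^{-r\theta}$.
\item If $k_r(t)>q/2$, there is $i$ such that $\n{\sum_ju_jX(t_j)}_2\ge\eta N^{-r\theta}$ whenever $u_i=1$ and all $|u_j|\le4$.
\item Fix $I_1,\dots,I_q\in\cD_r$, and for each $j$ a subset of $\cD_{r+1}(I_j)$ with at most $Q$ members. At most $((q+1)\Lambda)^qQ^k$ tuples $(J_1,\dots,J_q)$ from these subsets have $k_r=k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take $T$ of minimal size. No $i\in T$ has an arrow to $T\cup\{0\}$, since otherwise $i$ could be removed from $T$. For $u\in\R^T$, apply \eqref{eq:ND} with an index of largest $|u_i|$ in first place. This gives $\n{\sum_{j\in T}u_jX(t_j)}_2\ge\eta N^{-r\theta}q^{-1/2}|u|$, and the min--max principle proves the claim.

(ii) Suppose that every $i\ge1$ has an outgoing arrow, and select one for each $i$. Following the selected arrows leads either to $0$ or into a cycle. These cycles are disjoint and have length at least two. Taking one vertex from each shows that $k_r\le q/2$. So if $k_r>q/2$, some $i\ge1$ has no outgoing arrow, and \eqref{eq:ND} applies to it.

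(iii) Take $T$ of size $k$ as in the definition. For $i\notin T\cup\{0\}$, let $\pi(i)$ be the next vertex on a shortest path to $T\cup\{0\}$. There are at most $(q+1)^q$ possibilities for $(T,\pi)$, and at most $Q^k$ for $(J_i)_{i\in T}$. Choose the other $J_i$ in order of increasing distance to $T\cup\{0\}$. Each of them lies in $S_0$ or in $S(J_{\pi(i)})$, which leaves at most $\Lambda$ choices.
\end{proof}

Let $Y=y_0+(X_1,\dots,X_d)$, where the $X_l$ are independent copies of $X$ and $y_0$ is a deterministic continuous function. For $R\ge1$, we consider test functions
\[\Psi(y)=\int e^{i\lr{\xi}{y}}\,\rho(d\xi),\]
where $\rho$ is a complex measure on $\{R/2\le|\xi|\le2R\}$, together with a number $\lambda$. We allow two cases:
\begin{enumerate}[(a)]
\item $\rho$ is a unit point mass and $\lambda=0$;
\item $\rho$ has a density bounded in modulus by $R^{-d}$, and $\lambda\in[0,d]$.
\end{enumerate}
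The use of high moments goes back to \cite{Berman,Pitt,Kahane}. The decomposition into trees with uniform branching in the following proof is a standard pigeonholing device; see \cite{Bourgain}.

\begin{theorem}\label{moment}
Given $d$, an even $q$, and $\eps,\theta_0,L_0>0$, there is $N_0$ such that the following holds for $N\ge N_0$, $\Lambda\le L_0\log N$, and $\theta\in[\theta_0,1)$. If $\mu$ is an $s$-measure that also satisfies $\mu(I)\le A|I|^{\theta\lambda}$ for all intervals $I$, then
\begin{equation}\label{eq:moment}
\bn{\int\Psi(Y(t))\,\mu(dt)}_q\le LA^{1/2}R^{\eps-(s/\theta+\lambda)/2},
\end{equation}
where $L$ depends only on $d,q,\eps,\theta_0,N,\eta$.
\end{theorem}

\begin{proof}
We may assume that $\eps<1$ and $\mu\ne0$. Let $n\in\N_0$ be maximal with $R_0:=N^{n\theta}\le R^{1-\eps}$, and put
\[\Theta:=A^{1/2}R_0^{-(s/\theta+\lambda)/2},\qquad w:=\max_{I\in\cD_n}\mu(I).\]
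The two bounds on $\mu$ give $w\le\min\{AR_0^{-\lambda},R_0^{-s/\theta}\}\le\Theta$. The total mass of $\mu$ is at most $N^nw$.

\emph{Step 1. Gaussian estimates.}
For $t\in[0,1)^q$, let
\[\Pi(t):=\E\Big[\prod_{j\le q/2}\Psi(Y(t_j))\prod_{j>q/2}\overline{\Psi(Y(t_j))}\Big].\]
For $\xi_1,\dots,\xi_q\in\R^d$, we have $|\E\exp(i\sum_j\lr{\xi_j}{Y(t_j)})|=e^{-V/2}$, where
\[V=\sum_{l=1}^d\bn{\sum_j\lr{\xi_j}{e_l}X(t_j)}_2^2\]
for any orthonormal basis $(e_l)$ of $\R^d$. We claim that
\begin{equation}\label{eq:det}
|\Pi(t)|\le L\prod_{j=1}^q(1\vee R\sigma_j(t))^{-\lambda}.
\end{equation}
This is trivial in case (a). In case (b), it follows from $\lambda\le d$ and
\[|\Pi(t)|\le LR^{-qd}\int_{\R^{qd}}\exp\Big(-\frac V2-\sum_j\frac{|\xi_j|^2}{2R^2}\Big)d\xi=L\prod_j(1+R^2\sigma_j^2)^{-d/2}.\]
Let $\mathcal B:=\{t:k_r(t)\le q/2\text{ for all }r<n\}$. For $t\notin\mathcal B$, take $r<n$ and $i$ from Lemma \ref{graph}(ii). If $R/2\le|\xi_j|\le2R$ for all $j$, the choice $e_1=\xi_i/|\xi_i|$ gives $V\ge|\xi_i|^2\eta^2N^{-2r\theta}\ge\eta^2R^{2\eps}/4$. Since $N^n\le R^{1/\theta_0}$, we obtain
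\begin{equation}\label{eq:off}
\int_{\mathcal B^c}|\Pi|\,d\mu^{\otimes q}\le Le^{-\eta^2R^{2\eps}/8}(N^nw)^q\le L\Theta^q.
\end{equation}

\emph{Step 2. Decomposition of $\mu$.}
The intervals $I\in\cD_n$ with $\mu(I)\le wN^{-n}$ have total mass at most $w$. They contribute at most $L\Theta$ to the left-hand side of \eqref{eq:moment}. Every other $I\in\cD_n$ has ancestors $I^r\in\cD_r$, $0\le r\le n$. We define its \emph{type} $h=(h_0,\dots,h_{n-1})\in\N_0^n$ by
\[2^{-h_r-1}<\frac{\mu(I^{r+1})}{\mu(I^r)}\le2^{-h_r}.\]
Then $2^{-\sum h_r}\ge\mu(I)/\mu(I^0)\ge N^{-2n}$. So there are at most $(e(1+2\log_2N))^n$ types.

Fix a type $h$ that occurs, and let $\mu_h$ be the restriction of $\mu$ to the intervals of this type. Put $w_r:=\mu([0,1))2^{-h_0-\dots-h_{r-1}}$. The ancestors of an interval of type $h$ satisfy $\mu(I^r)\le w_r\le2^r\mu(I^r)$. Therefore
\begin{equation}\label{eq:wr}
w_r\le2^nAN^{-r\theta\lambda}\quad(0\le r\le n),\qquad w_n\le2^nR_0^{-s/\theta}.
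\end{equation}
Moreover, each interval of $\cD_r$ contains at most $2^{h_r+1}$ intervals of $\cD_{r+1}$ that are charged by $\mu_h$.

\emph{Step 3. Counting.}
Fix integers $0\le k_0,\dots,k_{n-1}\le q/2$, and let $\mathcal E:=\{t:k_r(t)=k_r\text{ for all }r<n\}$. For $1\le j\le q$, let $r_j$ be the first $r<n$ with $k_r\ge j$, and $r_j:=n$ if there is none. Then $k_r\le\#\{j:r_j\le r\}$, and $r_j=n$ for $j>q/2$. Applying Lemma \ref{graph}(iii) for $r=0,\dots,n-1$, we find
\begin{align*}
\mu_h^{\otimes q}(\mathcal E)&\le w_n^q\prod_{r<n}((q+1)\Lambda)^q2^{(h_r+1)k_r}\\
&\le(2(q+1)\Lambda)^{qn}\prod_{j=1}^qw_n2^{h_{r_j}+\dots+h_{n-1}}=(2(q+1)\Lambda)^{qn}\prod_{j=1}^qw_{r_j}.
\end{align*}
On $\mathcal E$ we have $1\vee R\sigma_j\ge R_0N^{-r_j\theta}/L$. This follows from Lemma \ref{graph}(i) if $r_j<n$, and is trivial if $r_j=n$. By \eqref{eq:wr},
\[w_{r_j}(R_0N^{-r_j\theta})^{-\lambda}\le\begin{cases}2^nAR_0^{-\lambda}&\text{if }j\le q/2,\\2^nR_0^{-s/\theta}&\text{if }j>q/2.\end{cases}\]
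The product of the right-hand sides over $j$ is $2^{qn}\Theta^q$. Hence \eqref{eq:det} yields
\[\int_{\mathcal E}|\Pi|\,d\mu_h^{\otimes q}\le L(4(q+1)\Lambda)^{qn}\Theta^q.\]
The set $\mathcal B$ is a union of at most $(q+1)^n$ such sets $\mathcal E$. Together with \eqref{eq:off}, this gives
\[\bn{\int\Psi(Y)\,d\mu_h}_q=\Big(\int\Pi\,d\mu_h^{\otimes q}\Big)^{1/q}\le L(4(q+1)^2\Lambda)^n\Theta.\]
Summing over the types, we bound the left-hand side of \eqref{eq:moment} by
\[L\big(4e(q+1)^2\Lambda(1+2\log_2N)\big)^n\Theta.\]
For $N\ge N_0$, the base of this power is at most $N^{\eps\theta_0}$, so the power is at most $R^\eps$. Since $R_0\ge R^{1-\eps}/N$, we also have $\Theta\le LA^{1/2}R^{-(s/\theta+\lambda)/2}R^{\eps(1/\theta_0+d)/2}$. The theorem follows after renaming $\eps$.
\end{proof}

\subsection{From moments to sample paths}

Fix an even smooth function $\chi:\R^d\to[0,1]$ that equals one on $\{|\xi|\le1\}$ and vanishes for $|\xi|\ge2$. Let $\psi(y):=\int e^{i\lr{\xi}{y}}(\chi(\xi)-\chi(2\xi))\,d\xi$. All our sample path results will follow from the estimate
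\begin{equation}\label{eq:star}
\Big|\int_I\Psi(Y(t))\,\mu(dt)\Big|\le C|I|^{(s-\theta\lambda)/2}R^{\eps-(s/\theta+\lambda)/2},
\end{equation}
required for all intervals $I\subseteq[0,1]$, all $R=2^j$ with $j\in\N_0$, and the following test functions:
\begin{enumerate}[(a)]
\item $\Psi(y)=e^{i\lr{\xi}{y}}$ with $R\le|\xi|\le2R$, and $\lambda=0$;
\item $\Psi(y)=\psi(R(x-y))$ with $x\in\R^d$, and $\lambda=d\wedge(s/\theta)$.
\end{enumerate}

\begin{lemma}\label{net}
Let $P\subset\R^2$ be compact and let $p\mapsto\theta_p\in[\theta_0,1)$ be Lipschitz on $P$, where $\theta_0>0$. Let $(Y_p)_{p\in P}$ be continuous processes such that, for some $c\in(0,1]$, almost surely
\begin{equation}\label{eq:param}
\sup_t|Y_p(t)|\le C,\qquad\sup_t|Y_p(t)-Y_{p'}(t)|\le C|p-p'|^c\qquad(p,p'\in P).
\end{equation}
Given $s$ and $\eps$, there is an even $q$, depending only on $d,s,\eps,\theta_0,c$, with the following property. Suppose that every $Y_p$ satisfies the conclusion of Theorem \ref{moment} with $q$, $\theta_p$, and $\eps/2$, and with a common constant $L$. Then for each $s$-measure $\mu$, almost surely, \eqref{eq:star} holds for all $p\in P$ with a common $C$.
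\end{lemma}

\begin{proof}
Let $z\in\R^{d+4}$ collect $p$, the endpoints of $I$, and $\xi$ or $x$. Write $\Xi(z)$ for the integral in \eqref{eq:star} and $\Theta(z):=|I|^{(s-\theta\lambda)/2}R^{-(s/\theta+\lambda)/2}$. The trivial bound $|\Xi|\le L|I|^s$ proves \eqref{eq:star} when $R$ is bounded, and also when $|I|\le R^{-1/\theta}$. So let $R$ be large and $|I|>R^{-1/\theta}$, in which case $\Theta\ge R^{-1/\theta_0}$. If $|x|>R$, then \eqref{eq:star} follows from the rapid decay of $\psi$ and the boundedness of $Y_p$.

The remaining $z$ lie in a ball of radius $LR$. Put $M:=(2+1/\theta_0)/(c\wedge s)$, and choose among them an $R^{-M}$-net with at most $LR^{(M+1)(d+4)}$ points. Moving $z$ by at most $R^{-M}$ within this set changes $\Theta$ by a bounded factor. By \eqref{eq:param} and the bound on $\mu$, it changes $\Xi$ by at most $CR^{1-M(c\wedge s)}\le C\Theta$. It is thus enough to treat the points of the net.

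For every interval $J$ we have $\mu(I\cap J)\le(|I|\wedge|J|)^s\le|I|^{s-\theta\lambda}|J|^{\theta\lambda}$. So \eqref{eq:moment} applies to $\mu|_I$ with $A=|I|^{s-\theta\lambda}$, and Markov's inequality gives
\[\mathbb P\big(|\Xi(z)|>R^\eps\Theta(z)\big)\le LR^{-q\eps/2}.\]
Take $q>2(M+1)(d+4)/\eps$, sum over the net, and apply the Borel--Cantelli lemma along $R=2^j$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

We prove Theorem \ref{slnd} first. We then verify \eqref{eq:star} for each of our processes and derive the other theorems from it by deterministic arguments.

\subsection{Strong local nondeterminism}

\begin{proof}[Proof of Theorem \ref{slnd}]
Let $r$ be the minimum in the statement. We may assume that $r>0$. Fix a smooth function $f_0$ with compact support in $(-1,1)$ and $f_0(0)=1$. The function $f(x):=f_0((x-u)/r)$ has compact support in $(0,1)$, equals one at $u$, and vanishes at $t_1,\dots,t_k$. Let $\bar f$ be its periodic extension and $h:=\bar f-\alpha\bar f(b\,\cdot)$. As $b$ is an integer, $h$ is $1$-periodic. On $[0,1]$ it equals $f(x)-\alpha\sum_{l=0}^{b-1}f(bx-l)$. Lemma \ref{CM} gives
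\[\n{h}_\cH\le L(1+\alpha b^{1+H})|f|_H\le Lr^{-H}.\]
The series $\cW h$ telescopes to $f$. By \eqref{eq:dual}, for all real $a_1,\dots,a_k$,
\[1=\E\Big[\zeta_h\Big(X(u)-\sum_ja_jX(t_j)\Big)\Big]\le Lr^{-H}\bn{X(u)-\sum_ja_jX(t_j)}_2.\]
This proves the lower bound.

For the last assertion, take $u=1/(2b)$ and $0<r\le u$. Since $X(t)=B_H(t)+\alpha X(bt)$ on $[0,1/b]$,
\[X(u)-X(u+r)-\alpha X(bu)+\alpha X(bu+br)=B_H(u)-B_H(u+r).\]
The points $0$, $1$, $u+r$, $bu$, and $bu+br$ have distance at least $r$ from $u$. Yet the conditional variance of $X(u)$ given the values at these points is at most $Lr^{2H}$.
\end{proof}

\subsection{The basic estimate}\label{sec:basic}

We now show that, in the settings of Theorems \ref{images}--\ref{uniform} and \ref{general}, for each $s$-measure $\mu$, almost surely,
\begin{equation}\label{eq:both}
\text{\eqref{eq:star} holds for every $\eps>0$, and $Y$ is $\theta'$-H\"older for every $\theta'<\theta$.}
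\end{equation}
The H\"older continuity follows from Lemma \ref{holder}. For \eqref{eq:star} it suffices to treat countably many $\eps$.

\emph{The bridge with $H\le K$.} Here $\theta=H$. In Definition \ref{def:sparse}, let $S(J)$ consist of $J$ and its neighbors, and let $S_0$ consist of the first and last intervals of $\cD_{r+1}$, keeping only intervals contained in $U$. By Theorem \ref{slnd}, $X$ is $(q,N,3,1/(LN))$-nondeterministic with index $H$, for all $q$ and $N$. Theorem \ref{moment} and Lemma \ref{net}, with $P$ a single point, give \eqref{eq:star}.

\emph{The setting of Theorem \ref{general}.} The parameter region is a countable union of compact sets $P$, and we fix one of them. Let $\alpha_1<1$ and $b_1$ be the largest values of $\alpha$ and $b$ on $P$. Choose $c\in(0,\gamma]$ with $\alpha_1b_1^c<1$. For the generator $\phi=\phi_0+(G_1,\dots,G_d)$ and $t\in[0,1]$,
\[|\alpha^n\phi(b^nt)-\tilde\alpha^n\phi(\tilde b^nt)|\le n\alpha_1^{n-1}|\alpha-\tilde\alpha|\sup|\phi|+\alpha_1^n[\phi]_\gamma\big(nb_1^n|b-\tilde b|\big)^c.\]
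Summing over $n$ gives \eqref{eq:param}. Now choose, in this order, $q$ from Lemma \ref{net}, $L_0$ from Theorem \ref{sparse}, $N$ from Theorem \ref{moment} (applied with $\eps/2$), and $\delta_0$ from Theorem \ref{sparse}. Lemma \ref{tents} provides \eqref{eq:rich}. So Theorems \ref{sparse} and \ref{moment} apply uniformly on $P$, with $y_0=\cW\phi_0$, and Lemma \ref{net} gives \eqref{eq:star} simultaneously for all $(\alpha,b)\in P$.

\emph{The bridge with $H>K$.} By Lemma \ref{CM}, this is a special case of the previous one, with $\phi_0=0$ and $K<\gamma<H$.

For a fixed $\mu$, the generators for which \eqref{eq:star} holds with given $\eps$, $P$, and $C$ form a closed set in the uniform norm. So the generators satisfying it for all $\eps$ and all parameters form a Borel set, as required for the statement on prevalence after Theorem \ref{general}.

\subsection{Images and local times}

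From here on we argue on an event where \eqref{eq:both} holds for Lebesgue measure and for countably many other given measures. The proofs of Theorems \ref{images}--\ref{uniform} below therefore prove Theorem \ref{general} as well.

For a finite measure $\nu$ on $\R^d$, let $P_0\nu$ and $P_j\nu$, $j\ge1$, be the functions whose Fourier transforms are $\chi\widehat\nu$ and $(\chi(2^{-j}\cdot)-\chi(2^{1-j}\cdot))\widehat\nu$. Then $\nu=\sum_jP_j\nu$ in the sense of distributions, and
\[P_j\nu(x)=(2\pi)^{-d}2^{jd}\int\psi(2^j(x-y))\,\nu(dy),\qquad j\ge1.\]
We use the trivial bound and Bernstein's inequality,
\begin{equation}\label{eq:bern}
\n{P_j\nu}_{C^0}\le L2^{jd}\nu(\R^d),\qquad\n{P_j\nu}_{C^\beta}\le L2^{j\beta}\n{P_j\nu}_{C^0}.
\end{equation}
Let $\nu_I$ be the image of $\mu|_I$ under $Y$. If $s>\theta d$, case (b) of \eqref{eq:star} has $\lambda=d$ and reads
\begin{equation}\label{eq:LP}
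\n{P_j\nu_I}_{C^0}\le C|I|^{(s-\theta d)/2}\,2^{j(\eps-(s/\theta-d)/2)},\qquad j\ge1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{images}]
Part (i) is case (a) of \eqref{eq:star} with $I=[0,1]$. By \eqref{eq:bern} and \eqref{eq:LP}, the series $\sum_jP_j\nu_{[0,1]}$ converges in $C^\beta$ for $\beta<(s/\theta-d)/2-\eps$. This proves (ii).

For (iii), H\"older continuity gives $\dim Y(E)\le\min\{d,\theta^{-1}\dim E\}$, so we may assume that $\dim E>0$. By Frostman's lemma \cite{Mattila}, there are $s_k\uparrow\dim E$ and nonzero $s_k$-measures $\mu_k$ supported on compact subsets of $E$. Applying (i) to them gives $\dim_{\rm F}Y(E)\ge\min\{d,\theta^{-1}\dim E\}$. If $\dim E>\theta d$, then by (ii) the image of some $\mu_k$ has a nonzero continuous density. The set where this density is positive is open and contained in $Y(\supp\mu_k)\subseteq Y(E)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
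Take for $\mu$ Lebesgue measure, so that $s=1$. We may assume that $\beta+\eps<(1/\theta-d)/2$. Using \eqref{eq:bern} for $2^j\le|I|^{-\theta}$ and \eqref{eq:LP} for the remaining $j$, we get
\begin{align*}
\sum_j\n{P_j\nu_I}_{C^\beta}&\le L|I|\sum_{2^j\le|I|^{-\theta}}2^{j(d+\beta)}+C|I|^{(1-\theta d)/2}\sum_{2^j>|I|^{-\theta}}2^{j(\beta+\eps-(1/\theta-d)/2)}\\
&\le C|I|^{1-\theta d-\theta\beta-\theta\eps}.
\end{align*}
This proves the existence of $\ell(I,\cdot)$ and the estimate. The case $\beta=0$ shows that $t\mapsto\ell([0,t],\cdot)$ is continuous with values in $C^0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poly}]
Take $P=\{(\alpha,b)\}$ and $\gamma\in(K,1)$. For the given $s$ and $\eps$, choose $q,L_0,N,\delta_0$ as in Section \ref{sec:basic}, and then $D_0$ from Lemma \ref{tents}. None of these depends on $\mu$. For $D\ge D_0$, let $G$ be the real trigonometric polynomial of degree $D$ with independent standard normal coefficients. It satisfies \eqref{eq:rich}, so \eqref{eq:star} holds almost surely with the given $\eps$. The law of $(G_1,\dots,G_d)$ is equivalent to Lebesgue measure on the coefficients. We conclude as in the proof of Theorem \ref{images}(i) and (ii).
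\end{proof}

\subsection{Uniform dimension}

The passage from occupation bounds to dimensions follows \cite{Kaufman,MonradPitt}.

\begin{proof}[Proof of Theorem \ref{uniform}]
Let $\nu$ be the image of Lebesgue measure on $[0,1]$ under $Y$, and $\lambda:=d\wedge(1/\theta)$. We claim that, for every $\eps>0$,
\begin{equation}\label{eq:ball}
\nu(B(x,r))\le Cr^{\lambda-\eps},\qquad x\in\R^d,\ r>0.
\end{equation}
It suffices to consider $r=2^{-k}$, $k\in\N_0$. For $\theta d<1$ the claim follows from Theorem \ref{local}. For $\theta d\ge1$, case (b) of \eqref{eq:star} gives $\n{P_j\nu}_{C^0}\le C2^{j(d-\lambda+\eps)}$. Take a Schwartz function $g\ge0$ with $g\ge1$ on the unit ball and $\widehat g$ supported in the unit ball, and put $g_k:=g(2^k\cdot)$. Then
\[\nu(B(x,2^{-k}))\le g_k*\nu(x)=\sum_{j\le k}g_k*P_j\nu(x)\le C2^{-kd}2^{k(d-\lambda+\eps)},\]
which proves \eqref{eq:ball}.

Let $\theta'<\theta$ and $r\le1$. Divide $[0,1]$ into equal intervals of length between $r^{1/\theta'}/2$ and $r^{1/\theta'}$. Those that meet $Y^{-1}(B(x,r))$ are mapped into $B(x,Cr)$. By \eqref{eq:ball}, there are at most $Cr^{\lambda-\eps-1/\theta'}$ of them. For $\sigma>0$, the sum of their lengths raised to the power $1+\theta'(\sigma-\lambda+\eps)$ is thus at most $Cr^\sigma$. We apply this to coverings of a nonempty set $F\subseteq\R^d$ by balls, with $\sigma>\dim F$. Letting $\theta'\uparrow\theta$, $\eps\downarrow0$, and $\sigma\downarrow\dim F$ gives
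\begin{equation}\label{eq:upper}
\dim Y^{-1}(F)\le1-\theta\lambda+\theta\dim F.
\end{equation}

(i) Here $\theta\lambda=1$. Taking $F=Y(E)$ in \eqref{eq:upper} gives $\dim E\le\theta\dim Y(E)$. The reverse inequality follows from H\"older continuity.

(ii) Every neighborhood of a point of $Y([0,1])$ has positive $\nu$-measure, so $O$ is dense in $Y([0,1])$. The upper bound on the dimension is \eqref{eq:upper}. For the lower bound, let $\sigma<\dim F$ be positive, or $\sigma=0$ if $\dim F=0$. Take a probability measure $\rho$, supported on a compact subset of $F$, with $\rho(B(x,r))\le Cr^\sigma$. The function $t\mapsto\int\ell([0,t],x)\,\rho(dx)$ is continuous and nondecreasing. It is the distribution function of a measure $\rho'$, which is nonzero because $F\subseteq O$. For a closed interval $I$, the function $\ell(I,\cdot)$ vanishes outside $Y(I)$. Hence $\rho'$ is supported in $Y^{-1}(\supp\rho)\subseteq Y^{-1}(F)$, and by Theorem \ref{local},
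\[\rho'(I)\le\n{\ell(I,\cdot)}_{C^0}\,\rho(Y(I))\le C|I|^{1-\theta d-\eps+\theta'\sigma}.\]
The mass distribution principle gives the lower bound.

(iii) The upper bound is the standard one for H\"older curves \cite{Kahane}. If $\theta d\ge1$, the minimum equals $1/\theta$, and the graph projects onto $Y([0,1])$, which has this dimension by (i). If $\theta d<1$, lift Lebesgue measure to the graph. By Theorem \ref{local}, a ball of radius $r$ has mass at most $Cr^{1-\theta d-\eps}r^d$. The mass distribution principle completes the proof.
\end{proof}

\end{document}
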